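\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\mk}[1]{\langle #1\rangle}

\begin{document}

\title[Primes and indexed grammars]{A note on primes and indexed grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the expansions of the prime numbers in a base $b\ge 2$ never
form an indexed language. More precisely, a set of primes accepted by a one-way
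nested stack automaton has at most $\exp((\log x)^{1/2+o(1)})$ elements up to
$x$. That finite automata and pushdown automata cannot accept the primes was
shown in the 1960s by Minsky and Papert, Hartmanis and Shank, and
Sch\"utzenberger.
\end{abstract}
\maketitle

\section{Introduction}

One of the oldest questions linking automata with number theory asks how
powerful a machine must be in order to recognize the primes from their digits.
Background on sets of integers defined by automata can be found in~\cite{AS}.
Minsky and Papert~\cite{MP} showed that a finite automaton does not suffice.
Hartmanis and Shank~\cite{HS} and Sch\"utzenberger~\cite{Sch} showed that
neither does a pushdown automaton, so that the primes are not context-free. On
the other hand, trial division shows that they are context-sensitive. This note
concerns the best known class lying between these two, the indexed languages of
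Aho~\cite{Aho}. These are the languages accepted by one-way nested stack
automata~\cite{Aho2}, and they include the one-way stack languages, the ET0L
languages and the tree adjoining languages. We ignore the empty word and use
Aho's normal form as the definition.

\begin{definition}
An \emph{indexed grammar} consists of finite sets $\Sigma$ (letters), $V$
(variables) and $F$ (stack symbols), a start variable $S\in V$, and finitely
many rules. A \emph{configuration} $A[\sigma]$ is a variable $A$ together with
a stack $\sigma\in F^*$, whose top is on the left. Each rule applies for all
$\sigma$ and has one of the forms
\[
A[\sigma]\to B[\sigma]C[\sigma],\qquad A[\sigma]\to a,\qquad
A[\sigma]\to B[f\sigma],\qquad A[f\sigma]\to B[\sigma],
\]
with $a\in\Sigma$ and $f\in F$. The words over $\Sigma$ that can be derived from
$S$ with the empty stack form an \emph{indexed language}. A set $\cA\subset\N$
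is \emph{$b$-indexed} if the base $b$ expansions of its elements form an indexed
language.
\end{definition}

The results above leave the following question. We are not aware of an answer
to it even for one-way stack languages or for ET0L languages.

\begin{question}\label{quest}
Is the set of primes $b$-indexed for some $b\ge 2$?
\end{question}

In the context-free case one pumps a single long prime and applies Fermat's
little theorem. This shows that a context-free set of primes is finite. Pumping
and shrinking lemmas for indexed languages were found by Hayashi~\cite{Hay},
Gilman~\cite{Gil} and Smith~\cite{Smi}, but here the same strategy meets an
arithmetic obstacle. The Fermat numbers $2^{2^k}+1$ with $k\ge k_0$ form a
$2$-indexed set. Hence a proof that every $2$-indexed set of primes is finite
would show that infinitely many Fermat numbers are composite, which is a well
known open problem. We answer Question~\ref{quest} by proving that indexed sets
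of primes, and even of almost primes, are very thin. As usual, $\Omega(X)$
denotes the number of prime factors of $X$, counted with multiplicity.

\begin{theorem}\label{main}
Let $b\ge2$ and $r\ge1$, and let $\cA$ be a $b$-indexed set such that
$\Omega(X)\le r$ for all $X\in\cA$. Then there is a constant $c$ such that
\[
|\cA\cap[1,x]|\le \exp\left((\log x)^{\frac{r}{r+1}}(\log\log x)^{c}\right)
\]
for all large $x$. In particular, the set of primes is not $b$-indexed.
\end{theorem}

The main step is a dichotomy which holds for every indexed language. Call a
sequence of words $(w_k)$ \emph{recurrent} if there is a $k_0$ such that, for
every morphism $\varphi$ from $\Sigma^*$ to a finite group, the sequence
$(\varphi(w_k))_{k\ge k_0}$ is purely periodic. The point is that $k_0$ does not
depend on $\varphi$. For instance, $1\,0^k\,1$ is recurrent and
$1\,0^{2^k-1}\,1$ is not.

\begin{theorem}\label{dich}
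Every indexed language $L$ has at least one of the following properties.
\begin{enumerate}[\rm(i)]
\item $L$ contains a recurrent sequence $(w_k)$ with $|w_k|\to\infty$.
\item There is a constant $c$ such that, for every large $n$, some context-free
grammar in Chomsky normal form with at most $\exp((\log n)^c)$ variables
generates a subset of $L$ containing $L\cap\Sigma^n$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{dich} rests on Simon's factorization forest
theorem~\cite{Sim}. Idempotents of a finite semigroup have also been used to
summarize the stacks of an indexed grammar by Mandel, Mascle and
Zetzsche~\cite{MMZ}. Their summaries preserve the downward closure of the
language, whereas we have to preserve the language itself. In case (ii) we
exchange parts of derivation trees, as in the interchange lemma of Ogden, Ross
and Winklmann~\cite{ORW}. This produces a Hilbert cube inside $\cA$, which we
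rule out by reducing it modulo small primes, in the spirit of Hegyv\'ari and
S\'ark\"ozy~\cite{HeS}.

\section{Proof of the main result}

We first dispose of case (i) of Theorem~\ref{dich}.

\begin{proposition}\label{recurrent}
Let $(w_k)$ be a recurrent sequence with $|w_k|\to\infty$, where $w_k$ is the
base $b$ expansion of $X_k$. Then $\Omega(X_k)$ is unbounded.
\end{proposition}

\begin{proof}
For $m$ coprime to $b$, let the digit $a$ act on $\Z/m\Z$ by the permutation
$x\mapsto bx+a$. The word $w_k$, read from left to right, sends $0$ to $X_k$.
Hence $(X_k \bmod m)_{k\ge k_0}$ is purely periodic for every such $m$.

Suppose that $\Omega(X_k)\le r$ for all $k$, and let $m_k$ be the largest
divisor of $X_k$ coprime to $b$. Then $m_k\ge X_k/b^r\to\infty$. By periodicity,
each $m_k$ with $k\ge k_0$ divides $m_{k'}$ for infinitely many $k'$, and so is
a proper divisor of one of them. Thus $\Omega(m_k)$ is unbounded, a
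contradiction.
\end{proof}

We now turn to Theorem~\ref{dich}. Fix an indexed grammar $G$ generating $L$,
and put $N=|V|$. We write $\Rightarrow$ for derivability in any number of steps,
including none. A variable written without a stack has the empty stack. For
$\gamma\in(\Sigma\cup V)^*$, we denote by $\gamma[\sigma]$ the result of giving
the stack $\sigma$ to every variable of $\gamma$. The \emph{height} of a
configuration is the length of its stack. Steps of the first two forms are
called \emph{branching} and \emph{terminal}, respectively, and a derivation
without such steps is called \emph{silent}.

\subsection{Preparatory lemmas.}

\begin{lemma}\label{closure}
If $(u_k)$ and $(v_k)$ are recurrent, then so are $(u_kv_k)$, every sequence
with $w_{k+1}=u_k$, and every sequence with $w_{k+1}=u_kw_kv_k$.
\end{lemma}

\begin{proof}
Only the last claim needs an argument. Take $k_0$ that works for both sequences.
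Given $\varphi$, let $T$ be a common period of $\varphi(u_k)$ and $\varphi(v_k)$
for $k\ge k_0$. In this range the pair $(k \bmod T,\varphi(w_k))$ evolves by a
fixed permutation of a finite set, and so it is purely periodic.
\end{proof}

\begin{lemma}[Simon]\label{simon}
For every finite semigroup there is a constant $d$ with the following property.
If $m\ge2$, then every sequence of more than $m^d$ elements contains $m+1$
consecutive non-empty blocks whose products all equal the same idempotent.
\end{lemma}

\begin{proof}
By~\cite{Sim}, every sequence has a factorization tree of height at most $d$,
with $d$ depending only on the semigroup, in which the children of any node with
three or more children all have the same idempotent product. If there are more
than $m^d$ leaves, then some node has more than $m$ children.
\end{proof}

A long stack need not give rise to any useful pumping. It may be a mere list,
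from which many branches of the derivation each read one entry while skipping
the others. To deal with this we enlarge $G$, so that such a list can be stored
as a single symbol and its entries produced when they are needed.

For $\tau\in F^*$ define two relations on $V$ by
\[
P(\tau)=\{(A,B): A\Rightarrow B[\tau]\},\qquad
R(\tau)=\{(A,B): A[\tau]\Rightarrow B\}.
\]
We compose relations from left to right. Splitting a derivation at the last,
respectively the first, configuration of height $|\tau'|$ gives
\[
P(\tau\tau')=P(\tau')P(\tau),\qquad R(\tau\tau')=R(\tau)R(\tau').
\]
Thus $\mu(\tau)=(P(\tau),R(\tau))$ defines a morphism from $F^*$ onto a finite
monoid $M$. For each idempotent $e\in M$ we introduce a new stack symbol
$\mk{e}$, called a \emph{marker}, and we let $\hF$ be the enlarged stack
alphabet. Extend $\mu$ to $\hF^*$ by setting $\mu(\mk{e})=e$. We continue to
write $P$ and $R$ for the two components of $\mu$.

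Let $\hG$ be the system which has the branching and terminal rules of $G$,
together with the following steps, where $\tau\in\hF^+$ and $f\in\hF$:
\begin{itemize}
\item the \emph{push} $A[\sigma]\to B[\tau\sigma]$, if $(A,B)\in P(\tau)$;
\item the \emph{pop} $A[f\sigma]\to B[\sigma]$, if $(A,B)\in R(f)$;
\item the \emph{expansion} $B[\mk{e}\sigma]\to B[\tau\mk{e}\sigma]$, if
$\mu(\tau)=e$ and $(B,B)\in R(\mk{e})$.
\end{itemize}
There are infinitely many such rules, which does no harm. Every step of $G$ is a
step of $\hG$. If $\tau\in\hF^+$ and $(A,B)\in R(\tau)$, then a sequence of pops
leads from $A[\tau\sigma]$ to $B[\sigma]$. From now on, derivations are taken in
$\hG$ unless we say otherwise.

\begin{lemma}\label{sound}
\begin{enumerate}[\rm(a)]
\item The language generated by $\hG$ is $L$.
\item If $A\Rightarrow B[\tau]$, then $(A,B)\in P(\tau)$. If
$A[\tau]\Rightarrow B$, then $(A,B)\in R(\tau)$.
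\end{enumerate}
\end{lemma}

\begin{proof}
We show how to \emph{absorb} an expansion
$B[\mk{e}\sigma]\to B[\rho\mk{e}\sigma]$ performed at a node $y$ of a derivation
tree. The occurrence of $\mk{e}$ being expanded either lies in the stack of the
root, or was created above $y$ by a push or an expansion. Replace it by
$\mk{e}\rho\mk{e}$ at its origin and in all nodes that inherit it, except for
the proper descendants of $y$.

Since $\mu(\mk{e}\rho\mk{e})=e$, the step that created this occurrence, if there
is one, remains legal. The step at $y$ becomes
$B[\mk{e}\rho\mk{e}\sigma]\to B[\rho\mk{e}\sigma]$, which is a legal pop. At any
other modified node, a pop of this occurrence can be replaced by a sequence of
pops removing $\mk{e}\rho\mk{e}$, and an expansion of it now acts on the upper
copy of $\mk{e}$. All remaining steps are unaffected. The number of expansions
has dropped by one.

In (a), absorption does not change the derived word. In (b) the tree is a path.
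Its last configuration does not change, and its first stack keeps its image
under $\mu$, and stays empty if it was empty. We may therefore assume that there
are no expansions. Now replace each marker $\mk{e}$ by a fixed word of $F^*$
with image $e$. Every push and every pop becomes a derivation in $G$, and both
claims follow.
\end{proof}

\begin{lemma}\label{silent}
Suppose that a silent derivation leads from a configuration $X$ to
$A[\pi\kappa]$, where $\kappa$ is the shortest stack occurring in the
derivation. Then there is a factorization $\pi=\pi_2\pi_1$ with the following
property. If a non-empty factor of $\pi_1$ or of $\pi_2$ is replaced by a
non-empty word with the same image under $\mu$, then the resulting configuration
can also be derived silently from $X$.
\end{lemma}

\begin{proof}
We may assume that $\pi$ is non-empty and that $X$ is the last configuration
with stack $\kappa$. The first step is then a push or an expansion. Every later
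expansion acts on a marker created during the derivation. After absorbing these,
we may assume that all later steps are pushes and pops.

Let $\pi_1$ be the part of the word added by the first step that is never
popped, and write $\pi=\pi_2\pi_1$. The legality of the first step depends on
$\pi_1$ only through $\mu(\pi_1)$, and no later step looks at $\pi_1$. This
proves the claim for $\pi_1$. Next, the derivation passes through a
configuration $D[\pi_1\kappa]$ with $D\Rightarrow A[\pi_2]$. By
Lemma~\ref{sound}(b) we have $(D,A)\in P(\pi_2)$. Hence the rest of the
derivation can be replaced by a single push of any non-empty word with image
$\mu(\pi_2)$.
\end{proof}

A step of $\hG$ looks only at the top symbol of the stack, and removes at most
one symbol. We shall often use two consequences of this. First, a derivation
remains valid if the same word is placed under all of its stacks. Second, if
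$B[\tau\sigma]\Rightarrow\gamma$ with $\gamma\in(\Sigma\cup V)^*$, then we may
\emph{cut} the derivation at $\sigma$ by stopping each branch when its height
first equals $|\sigma|$. This gives $\delta\in(\Sigma\cup V)^*$ with
$B[\tau]\Rightarrow\delta$ and $\delta[\sigma]\Rightarrow\gamma$.

The \emph{type} of a word $\tau\in\hF^+$ consists of $\mu(\tau)$ and the
following two lists, in which $B,C\in V$ and $Y\subset V$:
\begin{itemize}
\item the pairs $(B,Y)$ such that $B[\tau]\Rightarrow\gamma$ for some
$\gamma\in(\Sigma\cup Y)^*$;
\item the triples $(B,C,Y)$ such that $B[\tau]\Rightarrow\gamma C\gamma'$ for
some $\gamma,\gamma'\in(\Sigma\cup Y)^*$.
\end{itemize}
The types of $\tau$ and $\tau'$ determine that of $\tau\tau'$. Indeed, let $Y'$
be the set of $D$ such that $(D,Y)$ is listed for $\tau'$. By cutting, $(B,Y)$
is listed for $\tau\tau'$ exactly when $(B,Y')$ is listed for $\tau$. Likewise,
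$(B,C,Y)$ is listed for $\tau\tau'$ exactly when there is a $D$ with $(B,D,Y')$
listed for $\tau$ and $(D,C,Y)$ listed for $\tau'$. So the types form a finite
semigroup, and we let $d$ be its constant in Lemma~\ref{simon}.

A \emph{run} over a stack $\sigma_0$ is a sequence $\tau_1,\tau_2,\dots$ of
finitely many non-empty words which all have the same idempotent type. Given a
run, we always write
\[
\sigma_j=\tau_j\cdots\tau_1\sigma_0 .
\]
The next lemma says that a variable reading a run either is forced to double at
every stage, or can be made to behave recurrently.

\begin{lemma}\label{slow}
For every run there is a set $W\subset V$ with the following properties.
\begin{enumerate}[\rm(a)]
\item If $j\ge1$ and $B[\sigma_j]$ derives a word of $\Sigma^*$ of length less
than $2^{j-1}$, then $B\in W$.
\item Let $1\le i<j$ and $\tau=\tau_j\cdots\tau_{i+1}$. There are morphisms
$g_k:(\Sigma\cup W)^*\to\Sigma^*$, $k\ge0$, such that for each $\gamma$ we have
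$\gamma[\tau^k\sigma_i]\Rightarrow g_k(\gamma)$ and the sequence $(g_k(\gamma))$
is recurrent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be the type of the run. For $\tau$ of type $\theta$, the set $U$ of
variables $B$ such that $B[\tau\sigma_0]$ derives a word of $\Sigma^*$ does not
depend on $\tau$. We build $W\subset U$ one element at a time, starting from the
empty set. A variable $B\in U\setminus W$ is added if $B[\tau]$ derives a word
in
\begin{equation}\label{triangular}
(\Sigma\cup W)^*\quad\text{or}\quad(\Sigma\cup W)^*\,B\,(\Sigma\cup W)^*,
\end{equation}
where $W$ is the set built so far. This condition is the same for all $\tau$ of
type $\theta$. We stop when nothing more can be added.

To prove (b), let $h(B)$ be a word derived from $B[\tau]$ which has the form
\eqref{triangular} at the moment when $B$ is added. Let $g_0(B)\in\Sigma^*$ be
derived from $B[\sigma_i]$. Extend $h$ and $g_0$ to morphisms fixing $\Sigma$,
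and put $g_{k+1}=g_k\circ h$. Then
$\gamma[\tau^k\sigma_i]\Rightarrow g_k(\gamma)$ by induction on $k$. Moreover,
$g_{k+1}(B)$ equals $g_k(u)$ or $g_k(u)g_k(B)g_k(v)$, where $u$ and $v$ involve
only letters and variables added before $B$. Recurrence now follows from
Lemma~\ref{closure}, by induction on the order in which the variables were
added.

To prove (a), put $Z=U\setminus W$. We claim that if $B\in Z$, $\tau$ has type
$\theta$ and $B[\tau]\Rightarrow\gamma\in(\Sigma\cup U)^*$, then $\gamma$
contains at least two occurrences of variables from $Z$. It contains at least
one, since $B$ was not added to $W$. Suppose that it contains exactly one. As
$\tau^N$ has the same type as $\tau$, the configuration $B[\tau^N]$ also derives
a word $\delta_0\in(\Sigma\cup U)^*$ with exactly one variable from $Z$. Cutting
gives words $\delta_N=B,\delta_{N-1},\dots,\delta_0$ with
$\delta_l[\tau]\Rightarrow\delta_{l-1}$. All their variables lie in $U$, because
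$\delta_l[\tau^l\sigma_1]$ derives a word of $\Sigma^*$.

Each variable from $Z$ in $\delta_l$ produces at least one in $\delta_{l-1}$.
Hence every $\delta_l$ contains exactly one, and it produces the next one. Two
of these $N+1$ variables are equal, say to $D$. Then, for some $l\ge1$, the
configuration $D[\tau^l]$ derives a word in
$(\Sigma\cup W)^*D(\Sigma\cup W)^*$. So $D$ could have been added to $W$, a
contradiction. This proves the claim.

Finally, let $B\in Z$ and cut a derivation of a word $w\in\Sigma^*$ from
$B[\sigma_j]$ at $\sigma_{j-1},\dots,\sigma_1$. All variables on these cuts lie
in $U$. By the claim, the last cut has at least $2^{j-1}$ variables. No step
erases anything, so $|w|\ge2^{j-1}$.
\end{proof}

\subsection{Bounding the stacks.}

Throughout this subsection we assume that $L$ does \emph{not} have property (i)
of Theorem~\ref{dich}. Let $w\in L$ have length $n\ge2$, and put
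\[
q=\lfloor\log_2n\rfloor+2,\qquad m=q+N(|\hF|+2)+2 .
\]
By Lemma~\ref{slow}(a), if a configuration $B[\sigma_j]$ with $j\ge q$ occurs in
a derivation of $w$, then $B$ lies in the set $W$ of the run in question.

Call a node of a derivation tree \emph{principal} if the step applied to it is
branching or terminal. Every derivation tree of $w$ has $2n-1$ principal nodes.
List their heights in preorder, and choose a derivation tree of $w$ in $\hG$ for
which this list is lexicographically least.

Each principal node $v$ is the end of a maximal silent derivation in the tree,
which begins at the root or at a child of a branching node. Write the stack of
$v$ as $\pi_v\kappa_v$, where $\kappa_v$ is the shortest stack in this silent
derivation.

\begin{proposition}\label{layer}
We have $|\pi_v|\le2m^d$ for every principal node $v$.
\end{proposition}

\begin{proof}
Suppose not. By Lemma~\ref{simon}, one of the two parts of $\pi_v$ given by
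Lemma~\ref{silent} has a factor $\tau_{m+1}\tau_m\cdots\tau_1$, where the
$\tau_j$ form a run. Let $\sigma_0$ be the part of the stack of $v$ below this
factor, and let $e=\mu(\tau_1)$. The configuration at $v$ is $A[\rho\sigma_m]$
with $\rho$ non-empty.

For $q\le j\le m$, let $E_j$ be the set of descendants of $v$ that are the first
on their branch below $v$ to have height $|\sigma_j|$. These nodes have stack
$\sigma_j$, and their variables lie in $W$. A branch below $v$ meets
$E_m,E_{m-1},\dots,E_q$ in this order, unless it ends earlier.

\smallskip
\emph{Step 1. If $i<j$, and $y\in E_j$ has a descendant $y'\in E_i$ with the
same variable $B$, then $(B,B)\in R(\mk{e})$.}

Put $\tau=\tau_j\cdots\tau_{i+1}$. Cutting the subtree of $y$ at $E_i$ gives
\[
B[\tau]\Rightarrow\alpha B\beta,\qquad \alpha,\beta\in(\Sigma\cup W)^* .
\]
Write the stack of $v$ as $\rho'\tau\sigma_i$. Cutting the subtree of $v$ at
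$E_j$ gives $A[\rho']\Rightarrow\gamma B\gamma'$ with
$\gamma,\gamma'\in(\Sigma\cup W)^*$. Since $\mu(\tau^k)=\mu(\tau)$,
Lemma~\ref{silent} provides $x,x'\in\Sigma^*$ such that
$S\Rightarrow x\,A[\rho'\tau^k\sigma_i]\,x'$ for all $k\ge1$. With $g_k$ as in
Lemma~\ref{slow}(b), define
\[
z_0=g_0(B),\qquad z_{k+1}=g_k(\alpha)\,z_k\,g_k(\beta).
\]
Then $B[\tau^k\sigma_i]\Rightarrow z_k$. By Lemma~\ref{sound}(a),
\[
x\,g_k(\gamma)\,z_k\,g_k(\gamma')\,x'\in L\qquad(k\ge1),
\]
and this sequence is recurrent by Lemma~\ref{closure}. By our assumption its
lengths do not tend to infinity, so $\alpha\beta$ is empty. Thus
$B[\tau]\Rightarrow B$, and Lemma~\ref{sound}(b) gives
$(B,B)\in R(\tau)=R(\mk{e})$.

\smallskip
Call a node of $E_q\cup\dots\cup E_m$ \emph{idle} if its variable $B$ satisfies
$(B,B)\in R(\mk{e})$. Such a variable can pop any word with image $e$ and remain
unchanged. By Step 1 and the pigeonhole principle, a branch that meets $N+1$
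consecutive sets $E_j$ has an idle node in one of them. Put $l=q+N$.

\smallskip
\emph{Step 2. If $y\in E_j$ is idle and has variable $B$, then
$B[\mk{e}\sigma_l]$ derives the word spelled by the leaves below $y$.}

We use induction on $j$. If $j\le l$, we pop $\mk{e}\tau_l\cdots\tau_{j+1}$ and
arrive at $B[\sigma_j]$, which is the configuration of $y$. If $j>l$, we apply
the expansion
\[
B[\mk{e}\sigma_l]\to B[\tau_j\cdots\tau_{j-N}\mk{e}\sigma_l].
\]
Since $j-N-1\ge q$, every branch below $y$ either ends before reaching
$E_{j-N-1}$ or has an idle node in $E_{j-1}\cup\dots\cup E_{j-N-1}$. Stop each
branch at the first such idle node, if there is one. Up to that point no step
looks at $\sigma_{j-N-1}$. We may therefore copy this part of the tree with
$\mk{e}\sigma_l$ in place of $\sigma_{j-N-1}$. A branch that was stopped at
$y'\in E_{j'}$ now ends in a configuration
\[
B'[\tau_{j'}\cdots\tau_{j-N}\mk{e}\sigma_l],
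\]
where the word above the marker is empty if $j'=j-N-1$. As $y'$ is idle, we can
pop down to $B'[\mk{e}\sigma_l]$ and apply the induction hypothesis.

\smallskip
\emph{Step 3. Shortening the stack of $v$.}

The word $\tau_{m-N}\cdots\tau_{l+1}$ has length at least $2$ and image $e$. By
Lemma~\ref{silent}, the silent derivation leading to $v$ can be changed so that
it ends in
\[
A[\rho\,\tau_m\cdots\tau_{m-N+1}\mk{e}\sigma_l].
\]
From this configuration we copy the subtree of $v$, stopping each branch at its
first idle node in $E_m\cup\dots\cup E_{m-N}$. There we pop down to the marker
and use Step 2. This gives a new derivation tree of $w$. Since $\rho$ is
non-empty, the step at $v$ has been copied, so $v$ is still principal. Its
height has decreased, while the principal nodes that precede it in preorder are
unchanged. This contradicts the choice of the tree.
\end{proof}

\begin{proposition}\label{height}
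Every principal node has height at most $2m^{2d}$.
\end{proposition}

\begin{proof}
Let $v$ be principal. By induction along the path from the root to $v$, the
stack of $v$ has the form $\lambda_t\cdots\lambda_1$. Here $v_1,\dots,v_t$ are
distinct principal nodes on this path, listed from the root downwards, and
$\lambda_s$ is the non-empty suffix of $\pi_{v_s}$ that is not popped between
$v_s$ and $v$. By Proposition~\ref{layer}, it is enough to show that $t\le m^d$.

Let $y_s$ be the last node on the path with height at most
$|\lambda_{s-1}\cdots\lambda_1|$. It lies in the silent derivation leading to
$v_s$, its stack is $\lambda_{s-1}\cdots\lambda_1$, and the step applied to it
increases the height. For $s<t$, the branching node $v_s$ lies strictly between
$y_s$ and $y_{s+1}$.

Suppose that $t>m^d$. Applying Lemma~\ref{simon} to the types of the
$\lambda_s$, we find a run $\tau_1,\dots,\tau_{m+1}$ such that each of
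$\sigma_0,\dots,\sigma_m$ is the stack of some $y_s$. Since $m-q\ge N|\hF|$,
there are $q\le i<j\le m$ such that the corresponding nodes $y$ and $y'$ have
the same variable $A$ and the same top symbol $f$. Put
$\tau=\tau_j\cdots\tau_{i+1}$, and note that $\tau$ begins with $f$.

In the subtree of $y$, stop each branch when it reaches $y'$ or first returns to
height $|\sigma_i|$. In the subtree of $y'$, stop each branch when it first
returns to height $|\sigma_j|$. Each of these two derivations looks at no more
of its initial stack than the top symbol. Hence there are
$\alpha,\beta,\gamma\in(\Sigma\cup W)^*$ such that
\[
A[\kappa]\Rightarrow\alpha[\kappa]\,A[\tau\kappa]\,\beta[\kappa]
\qquad\text{and}\qquad A[\kappa]\Rightarrow\gamma[\kappa]
\]
for every stack $\kappa$ with top symbol $f$. The word $\alpha\beta$ is
non-empty, because there is a branching node between $y$ and $y'$. We also have
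$S\Rightarrow x\,A[\sigma_i]\,x'$ for some $x,x'\in\Sigma^*$. Apply the first
derivation $k$ times and then the second. By Lemmas~\ref{slow}(b)
and~\ref{sound}(a),
\[
x\,g_0(\alpha)\cdots g_{k-1}(\alpha)\,g_k(\gamma)\,
g_{k-1}(\beta)\cdots g_0(\beta)\,x'\in L .
\]
This sequence is recurrent by Lemma~\ref{closure}, and its $k$th term has length
at least $k$. This contradicts our assumption on $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dich}]
Assume that (i) fails. Take as variables of a context-free grammar all
configurations of $\hG$ of height at most $2m^{2d}$, with start variable $S$.
Include the rule $X\to YZ$ whenever $X\Rightarrow YZ$ in $\hG$, and the rule
$X\to a$ whenever $X\Rightarrow a$. By Lemma~\ref{sound}(a), this grammar
generates a subset of $L$. By Proposition~\ref{height}, it generates every word
of $L$ of length $n$. Since $m=O(\log n)$, it has $\exp(O((\log n)^{2d}))$
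variables.
\end{proof}

\subsection{Concluding the proof.}

It remains to show that a small context-free grammar cannot generate many almost
primes of a given length without generating other integers as well.

\begin{proposition}\label{count}
Let $n$ be large in terms of $b$ and $r$, and let $\Gamma$ be a context-free
grammar in Chomsky normal form with $K$ variables. Suppose that every word of
length $n$ generated by $\Gamma$ is the base $b$ expansion of an integer $X$
with $\Omega(X)\le r$. Then the number of these words is at most
\[
\exp\left(O_{b,r}\big(n^{\frac r{r+1}}\log(Kn)\big)\right).
\]
\end{proposition}

\begin{proof}
We view a parse tree of such a word as a binary tree with $n$ leaves. The
\emph{label} of a node records its variable and the interval of positions below
it. For a leaf it also records the digit. There are at most $bKn^2$ labels.

If $y$ is a proper descendant of $x$, the \emph{piece} $(x,y)$ is the set of
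nodes in the subtree of $x$ that are not in the subtree of $y$. It represents a
derivation $A\Rightarrow uBv$. We call the intervals occupied by $u$ and $v$ its
\emph{windows}; one of them may be empty. The piece is \emph{flexible} if
$A\Rightarrow u'Bv'$ for some pair of words $(u',v')\ne(u,v)$ with $|u'|=|u|$
and $|v'|=|v|$. Put
\[
t=\lceil c_1n^{r/(r+1)}\rceil,\qquad \ell=\lceil n/t\rceil,
\]
where $c_1\ge1$ is large in terms of $b$ and $r$.

\smallskip
\emph{Step 1. No parse tree contains $6t$ pairwise disjoint flexible pieces.}

Suppose that a parse tree of the expansion of $X$ does. Replacing $(u,v)$ by
$(u',v')$ in the $i$th piece changes $X$ by an integer $D_i\ne0$. Two disjoint
pieces either lie side by side, or one lies between the two windows of the
other. Hence these replacements can be made independently, and each of the
integers
\begin{equation}\label{cube}
X+\sum_{i\in I}D_i,\qquad I\subset\{1,\dots,6t\},
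\end{equation}
has $n$ digits and at most $r$ prime factors.

Split the positions into at most $t$ intervals of length at most $\ell$, called
blocks. At most $t$ pieces have a window that meets two blocks, and we discard
them. Call a remaining piece \emph{short} if the digits changed by its
replacement lie in a single block. In that case $D_i$ is a power of $b$ times an
integer of absolute value less than $b^\ell$. For every other remaining piece,
\[
D_i=\xi_ib^{\alpha}+\eta_ib^{\beta},\qquad 0<|\xi_i|,|\eta_i|<b^\ell,
\]
where $\alpha>\beta$ are the lowest exponents in the two blocks that contain its
windows. These pairs of blocks are the edges of a non-crossing graph on at most
$t$ linearly ordered vertices, so there are at most $2t$ different pairs.

Suppose that the pieces $i$ and $j$ have the same pair of blocks. Then they are
nested, say with $j$ inside $i$. The left window of $i$ is more significant than
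that of $j$, and its right window is less significant than that of $j$. Hence
$|\xi_i|>|\xi_j|$ and $|\eta_i|<|\eta_j|$. It follows that
\[
\eta_jD_i-\eta_iD_j=(\xi_i\eta_j-\xi_j\eta_i)\,b^\alpha,\qquad
0<|\xi_i\eta_j-\xi_j\eta_i|<2b^{2\ell}.
\]

Now form disjoint groups, each consisting of one short piece or of two pieces
with the same pair of blocks. Apart from the discarded pieces, at most $2t$ are
left over, so there are at least $t$ groups. For each group, the primes
$p\nmid b$ that divide all of its $D_i$ have product at most $b^{3\ell}$. By
Chebyshev's estimate there is a $Q=O_b(\ell)$ with
\[
\sum_{p\le Q,\ p\nmid b}\log p\ge6\ell\log b .
\]
Averaging over these primes with weight $\log p$, we find a prime $p\le Q$ that
divides all the $D_i$ of a group for at most half of the groups. So at least
$t/2$ of the $D_i$ are coprime to $p$. Since $\ell\le n^{1/(r+1)}+1$, we have
$p^r\le Q^r\le t/2$ when $c_1$ is large enough.

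If $D$ is coprime to $p$ and $E$ is a non-empty proper subset of $\Z/p^r\Z$,
then $E\cup(E+D)$ is strictly larger than $E$. The integers \eqref{cube}
therefore cover all residues modulo $p^r$. One of them is a multiple of $p^r$,
and it is at least $b^{n-1}>p^r$. So it has more than $r$ prime factors, a
contradiction.

\smallskip
\emph{Step 2. Counting the words.}

Fix a parse tree. Choose a flexible piece whose top node is as deep as possible,
mark this node, discard all flexible pieces containing it, and repeat. A piece
that meets the chosen one, and whose top node is no deeper, contains the marked
node. The chosen pieces are therefore disjoint. By Step 1, we mark fewer than
$6t$ nodes, and every flexible piece contains one of them. Adding the root and
all lowest common ancestors, we obtain a set $T$ of at most $12t$ nodes.

For each child $x$ of a node of $T$, let $y$ be the highest node of $T$ in the
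subtree of $x$. If there is none, let $y$ be any leaf of that subtree. Either
$y=x$, or $(x,y)$ is a piece disjoint from $T$. In the latter case the piece is
not flexible, so the digits in its windows are determined by the labels of $x$
and $y$. Every leaf either lies in one of these pieces or is one of the nodes
$y$. Thus the word is determined by at most $24t$ pairs of labels, and the
number of words is at most $((bKn^2)^2+1)^{24t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L$ be the language of base $b$ expansions of the elements of $\cA$. By
Proposition~\ref{recurrent}, $L$ does not have property (i) of
Theorem~\ref{dich}, so it has property (ii). By Proposition~\ref{count}, the
number of elements of $\cA$ with $n$ digits is at most
$\exp(n^{r/(r+1)}(\log n)^{O(1)})$ for all large $n$. Summing over
$n\le\log_bx+1$ gives the stated bound. The last assertion follows because there
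are $\gg x/\log x$ primes up to $x$.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{count} with $r=2$ produces a multiple of $p^2$, so
it applies equally to squarefree numbers. We have no analogue of
Proposition~\ref{recurrent} for them, and so our argument does not decide
whether the squarefree numbers are $b$-indexed.
\end{remark}

\end{document}
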